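\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amssymb,amsmath,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hN}{\hat{\mathcal{N}}}
\newcommand{\hO}{\hat{\mathcal{O}}}

\begin{document}
\title{Exact Bounds on Initial Conditions and the Arrow of Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a landscape of metastable vacua, a tiny admixture to the initial state can decide whether ordinary observers outnumber Boltzmann brains. Existing treatments expand in up-tunneling rates or keep only dominant decay paths. Here we derive bounds that hold to all orders in any finite, connected landscape with terminal decays. For the dominant eigenvector of the rate equation, every relative probability agrees with that of the longest-lived vacuum up to an explicit factor, which is attained in one-dimensional landscapes. The factor is at most $1/(1-\delta)$ if the lifetimes of all other vacua add up to a fraction $\delta<1$ of the longest. Given detailed balance, we obtain an exact criterion for an arrow of time with arbitrary initial conditions, and we show that one bottleneck around the initial vacuum can replace the assumption of large steps in vacuum energy. If the longest lifetime is well separated from the rest, the Hartle-Hawking state either fails to predict an arrow of time or makes the same predictions as the dual global measure. If small black holes nucleate in all de~Sitter vacua, it is viable only if some vacuum has a cosmological constant below roughly the square of the smallest one that admits Boltzmann brains. This is improbable in a sufficiently large landscape with a flat distribution of vacuum energies.
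\end{abstract}

\maketitle

\section{Introduction}

We observe far more entropy production than our own existence requires. A theory accounts for this arrow of time only if most of its observers live in the aftermath of a state of low entropy. Their competitors are Boltzmann brains, which fluctuate out of equilibrium and see no order beyond themselves.

Boltzmann brains prevail in stable de~Sitter space~\cite{DKS}. In a landscape with terminal vacua they need not, even if the universe begins with very large entropy~\cite{BFY,DeSimone,Bousso11}. Bousso and Zukowski~\cite{BZ} asked whether this conclusion persists when the initial probability is spread over many vacua. For the dominant eigenvector of the rate equation, they argued that it does. For the Hartle-Hawking state, they found that it requires an extremely long-lived vacuum, and they left open whether the string landscape has one.

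Their analysis assumes large steps in vacuum energy, good connectivity at high energy, and a limit on the number of vacua. It also assumes that each entry of the eigenvector is well approximated by the paths with the fewest up-tunnelings. Expansions of this kind go back to Refs.~\cite{SPV,OSP}. Khoury and Wong~\cite{KW} have since given a resummed form, without an error bound and setting aside nearly degenerate lifetimes. The error needs attention, because the number of decay paths can grow exponentially with the number of vacua. A sum over paths can then compete with the rate of Boltzmann brain production itself.

There has also been progress on decay rates. Olum, Upadhyay, and Vilenkin~\cite{OUV}, following Ref.~\cite{GV}, pointed out that the nucleation of small black holes terminates geodesics. This makes every vacuum decay faster than it produces Boltzmann brains, provided that a brain outweighs the smallest black hole. We will see that the same process works against the Hartle-Hawking state.

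In this paper we replace the approximations by inequalities. We use the framework of Ref.~\cite{BZ}: singularities are terminal, transitions form a Markov process, and events are counted with a local cutoff such as the causal patch~\cite{Bousso06}. With the dominant eigenvector as initial condition, local cutoffs reproduce global ones such as light-cone time~\cite{BY} and scale factor time~\cite{BFY}.

The tools come from the theory of Markov chains~\cite{KS,DS,JS}. Green's functions, first-passage probabilities, and the symmetry implied by detailed balance have all been used in the landscape before~\cite{DDGZ,Khoury,KW}. The closest mathematical precedents for our eigenvector bound are the approximation of eigenfunctions of reversible chains by hitting probabilities~\cite{BEGK}, and the approximation of quasi-stationary distributions in total variation~\cite{BP}. We need the relative error of every entry, however small, and we obtain it without reversibility.

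\emph{Outline and Summary}: Sec.~\ref{sec-conv} fixes conventions and derives two standard relations on which the rest is built. In Sec.~\ref{sec-toy} we solve two toy landscapes. The second shows that a decay channel far slower than Boltzmann brain production can destroy the arrow of time.

In Sec.~\ref{sec-large} we treat a general landscape with detailed balance. Eq.~(\ref{suff}) gives a sufficient condition for an arrow of time that involves only one cut and one decay chain. Eq.~(\ref{general}) bounds the abundance of Boltzmann brains from both sides for arbitrary initial conditions.

In Sec.~\ref{sec-HH} we show that the Hartle-Hawking state effectively weights vacua by their lifetimes. Together with black hole nucleation, this leads to the requirement~(\ref{square}) on the spectrum of vacuum energies. It answers the open question of Ref.~\cite{BZ} in the negative under three stated hypotheses. We do not establish these hypotheses in string theory.

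Sec.~\ref{sec-eig} contains our main result, Eq.~(\ref{main}). It compares the dominant eigenvector with a single initial vacuum for all observables, and it makes no assumption about step sizes, up-tunneling rates, or detailed balance. Eq.~(\ref{degenerate}) covers degenerate lifetimes. Finally, Eq.~(\ref{equiv}) bounds the difference between the predictions of the Hartle-Hawking state and of the global measure.

\section{Conventions and Identities}
\label{sec-conv}

\subsection{Rates and Lifetimes}

We use Planck units and express rates per Hubble time. The indices $i,j,k$ label $N\geq 2$ de~Sitter vacua, with entropies $S_i=3\pi/\Lambda_i=\pi/H_i^2$. A geodesic in $j$ jumps to $i$ at the rate $\kappa_{ij}$, with $\kappa_{jj}=0$, and it terminates at the rate $\kappa_{0j}$. The total rate and the branching ratios are
\be
\kappa_j=\kappa_{0j}+\sum_i\kappa_{ij}~,\qquad \beta_{ij}=\frac{\kappa_{ij}}{\kappa_j}~.
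\ee
We assume throughout that $N$ is finite, that each de~Sitter vacuum can be reached from each other, and that some $\kappa_{0j}$ is positive.

The occupation probabilities obey $df/dt=-Lf$, where $L_{ij}=\kappa_j\delta_{ij}-\kappa_{ij}$. Geodesics terminate with probability one, so the Green's function
\be
G=L^{-1}=\int_0^\infty dt\, e^{-Lt}
\ee
exists. Its entry $G_{ij}>0$ is the expected time spent in $i$ by a geodesic that starts in $j$. The columns of $L$ sum to $\kappa_{0j}$, which implies
\be
\sum_j\kappa_{0j}G_{jk}=1~. \label{death}
\ee

We call $\tau_j\equiv G_{jj}$ the \emph{lifetime} of vacuum $j$. It includes return visits, so $\tau_j\geq1/\kappa_j$, with near equality when returns are rare. By Eq.~(\ref{death}),
\be
\tau_j\leq 1/\kappa_{0j}~. \label{taubound}
\ee
Let $h_{ij}$ be the probability that a geodesic starting in $j$ ever reaches $i$, with $h_{jj}=1$. Conditioning on the first arrival gives
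\be
G_{ij}=\tau_i h_{ij}~. \label{hit}
\ee

We denote by $*$ a vacuum of maximal lifetime, and define
\be
\delta\equiv\sum_{j\neq *}\frac{\tau_j}{\tau_*}~. \label{delta}
\ee
Lifetimes are exponentials of bounce actions, so $\delta$ is easily small. For $N=10^{500}$, a difference of $1200$ between the two largest values of $\ln\tau$ gives $\delta<10^{-21}$.

\subsection{Counting Observers}

A class of events is specified by the rates $r_j\geq0$ at which they are generated in each vacuum. For initial probabilities $P_k$, which we need not normalize, the expected number of events is
\be
\langle r\rangle_P=\sum_{j,k}r_jG_{jk}P_k~. \label{count}
\ee
This is the full sum over decay paths. A subscript $k$ in place of $P$ indicates a start in the single vacuum $k$.

Boltzmann brains have rates $b_j$. Ordinary observers are assigned to the parent of their pocket universe:
\be
o_j=\sum_i n_{ij}\kappa_{ij}~.
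\ee
Here $n_{ij}$ is their number after a transition $j\to i$, and the sum may include terminal daughters. Geometric factors that depend on the cutoff are absorbed into $b_j$ and $n_{ij}$. We assume that some $o_j$ is positive. An arrow of time is predicted if
\be
\rho_P\equiv\frac{\langle b\rangle_P}{\langle o\rangle_P}\ll1~.
\ee

\subsection{A Path Inequality}

Start a geodesic in $k$. The expected time that it spends in $i$ from its first arrival in $j$ onward is $G_{ij}h_{jk}$. This cannot exceed the total, $G_{ik}$. With Eq.~(\ref{hit}) we obtain
\be
G_{ij}G_{jk}\leq G_{jj}G_{ik}~, \label{path}
\ee
which is known as the path product inequality~\cite{JS}. The argument requires only that termination be accessible from every vacuum. Multiplying by any $u_k\geq0$ and summing, we find
\be
G_{ij}x_j\leq G_{jj}\,x_i\qquad\text{for } x=Gu~. \label{dom}
\ee

\subsection{Detailed Balance}

Up- and down-tunneling through the same instanton satisfy~\cite{LW}
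\be
\kappa_{ij}w_j=\kappa_{ji}w_i\equiv c_{ij}~, \label{db}
\ee
where $w_i$ equals $e^{S_i}$ up to a power of $H_i$. Up to a prefactor, $c_{ij}=e^{-I_{ij}}$, with $I_{ij}$ the instanton action. It plays the role of a conductance~\cite{DS}. We assume Eq.~(\ref{db}) in Secs.~\ref{sec-toy}--\ref{sec-HH}, and in Sec.~\ref{sec-eig} only where stated.\footnote{Ref.~\cite{OUV} also conjectures the nucleation of small inflating regions, which violates detailed balance. Such transitions are allowed in Eqs.~(\ref{main})--(\ref{degenerate}), but not in our results on the Hartle-Hawking state.}

Eq.~(\ref{db}) says that $LW$ is symmetric, where $W={\rm diag}(w_i)$. Its inverse $W^{-1}G$ is therefore symmetric as well:
\be
G_{jk}w_k=G_{kj}w_j~. \label{recip}
\ee
The same holds if we declare any set of vacua to be terminal. Combining Eqs.~(\ref{hit}), (\ref{count}), and (\ref{recip}),
\be
\langle r\rangle_P=\sum_k\pi_k\sum_jh_{kj}w_jr_j~,\qquad \pi_k\equiv\frac{P_k\tau_k}{w_k}~. \label{reverse}
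\ee

The product $\cN_j\equiv w_jb_j$ is the number of Boltzmann states in $j$, in the language of Ref.~\cite{BZ}. Likewise let $\cO_j\equiv w_jo_j$, and write $\cN$ and $\cO$ for the sums over all vacua. We also define
\be
\hN_k\equiv\sum_jh_{kj}\cN_j~,\qquad \hO_k\equiv\sum_jh_{kj}\cO_j\equiv\bar h_k\,\cO~.
\ee
Thus $\hN_k$ counts Boltzmann states anywhere in the landscape, each weighted by the probability of evolving \emph{into} $k$. The number $\bar h_k\leq1$ is the average probability that a parent of ordinary observers evolves into $k$. Eq.~(\ref{reverse}) gives the exact expressions
\be
\rho_P=\frac{\sum_k\pi_k\hN_k}{\sum_k\pi_k\hO_k}~,\qquad \rho_k=\frac{\hN_k}{\hO_k}~. \label{exact}
\ee

\section{Two Toy Models}
\label{sec-toy}

Both models have three de~Sitter vacua. Vacuum $A$ has large vacuum energy and can decay to $B$ or $C$, which have small vacuum energy and can decay to terminals. Only $B$ supports Boltzmann brains. One ordinary observer is produced in each transition $A\to B$, and none otherwise, so that $\cO=\cO_A=c_{AB}$. We start in $C$.

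\subsection{A Landscape Without a Shortcut}
\label{sec-chain}

Suppose that there is no direct transition between $B$ and $C$. This is the two-terminal model of Ref.~\cite{BZ}. A geodesic in $B$ can reach $C$ only through $A$, so $h_{CB}=\beta_{AB}h_{CA}$. Since $\cN_B\beta_{AB}=c_{AB}b_B/\kappa_B$, Eq.~(\ref{exact}) gives
\be
\rho_C=\frac{\cN_Bh_{CB}}{c_{AB}h_{CA}}=\frac{b_B}{\kappa_B}~.
\ee
Ordinary observers dominate if $b_B\ll\kappa_B$.

\subsection{A Landscape With a Shortcut}
\label{sec-short}

Now allow transitions between $B$ and $C$. Then $h_{CB}=\beta_{AB}h_{CA}+\beta_{CB}$, and
\be
\rho_C=\frac{b_B}{\kappa_B}\left(1+\frac{c_{BC}}{c_{AB}h_{CA}}\right)~. \label{shortcut}
\ee
The new term counts geodesics that enter $B$ without passing through a state of low entropy. The danger of such routes was explained in Ref.~\cite{Bousso11}, and Eq.~(\ref{shortcut}) shows how weak they must be.

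For example, let $\ln w_A=10^{10}$, $\ln w_B=10^{122}$, $\ln w_C=10^{130}$, and
\begin{align}
\kappa_{BA}=\kappa_{CA}&=e^{-10^{9}}~, & b_B&=e^{-10^{70}}~,\nonumber\\
\kappa_{0B}&=e^{-10^{20}}~, & \kappa_{CB}&=e^{-10^{100}}~,\nonumber\\
\kappa_{0C}&=e^{-10^{30}}~. &&
\end{align}
The shortcut is much slower than Boltzmann brain production, which is much slower than terminal decay. Moreover, $C$ is by far the longest-lived vacuum and has no Boltzmann brains. Nevertheless $\ln\rho_C\approx10^{122}$.

Fast decay and a dominant vacuum free of Boltzmann brains are the two conditions used in Ref.~\cite{OUV}, where every entry into a vacuum such as $B$ is taken to produce ordinary observers. When some entries do not, a further condition is needed. We derive one next.

\section{A Large Landscape}
\label{sec-large}

We now allow any landscape with the following properties:
\begin{itemize}
\item \emph{Finite and connected}. Any two of the $N$ de~Sitter vacua are joined by a sequence of transitions.
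\item \emph{Terminal decay}. At least one $\kappa_{0j}$ is positive.
\item \emph{Detailed balance}. Eq.~(\ref{db}) holds.
\end{itemize}
To quantify fast decay, let $\epsilon\equiv\max_k\langle b\rangle_k$. Eqs.~(\ref{hit}) and (\ref{death}) imply, respectively,
\be
\epsilon\leq\sum_jb_j\tau_j~,\qquad \epsilon\leq\max_{j:\,b_j>0}\frac{b_j}{\kappa_{0j}}~. \label{eps}
\ee
The second bound is independent of $N$. It is the quantity that black hole nucleation makes small~\cite{OUV}.

\subsection{Single Initial Vacuum}

Let the initial vacuum be $k$. Keeping one term of $\hN_k$ and using $\hO_k\leq\cO$, we have
\be
\rho_k\geq h_{kj}\,\frac{\cN_j}{\cO}\qquad\text{for every } j~. \label{nec}
\ee
Hence \emph{Boltzmann brains dominate} if any vacuum $j$ evolves into $k$ with probability much greater than $\cO/\cN_j$. For $j=k$ this is the known requirement on the initial vacuum~\cite{BFY,DeSimone,Bousso11}. For $j\neq k$ it extends Sec.~\ref{sec-short} to routes of any length.

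For an upper bound, choose any set $V$ of vacua that contains $k$, and let
\be
c(V)\equiv\sum_{v\in V}\sum_{i\notin V}c_{vi}
\ee
be the conductance across its boundary. We claim that
\be
\hN_k\leq\sum_{j\in V}\cN_j+\epsilon\,c(V)~. \label{cut}
\ee

To prove this, let $G^V$ be the Green's function obtained by declaring $V$ terminal. Stopping a geodesic can only shorten its stay in a vacuum, so $G^V_{ji}\leq G_{ji}$. A geodesic starting in $j\notin V$ must enter $V$ in order to reach $k$, so
\be
h_{kj}\leq\sum_{v\in V}\sum_{i\notin V}\kappa_{vi}G^V_{ij}~.
\ee
Multiply by $w_jb_j$, sum over $j\notin V$, and apply Eq.~(\ref{recip}) to $G^V$:
\be
\sum_{j\notin V}h_{kj}\cN_j\leq\sum_{v\in V}\sum_{i\notin V}c_{vi}\sum_{j\notin V}b_jG^V_{ji}\leq\epsilon\,c(V)~.
\ee
For $j\in V$ we use $h_{kj}\leq1$. This establishes Eq.~(\ref{cut}).

Now suppose that no vacuum in $V$ supports Boltzmann brains. Pick a parent $a$ of ordinary observers and one decay chain from $a$ to $k$. If $\beta_{\rm ch}$ is the product of the branching ratios along the chain, then $\hO_k\geq\beta_{\rm ch}\cO_a$, and
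\be
\rho_k\leq\frac{\epsilon\,c(V)}{\beta_{\rm ch}\,\cO_a}~. \label{suff}
\ee
Hence \emph{ordinary observers dominate} if the right hand side is small for one choice of $V$ and of the chain.

Suppose that all rates are below unity, so that $c_{ij}\leq\min(w_i,w_j)$. The large step assumption of Refs.~\cite{Bousso11,BZ} gives every link an endpoint of low entropy, and so limits every conductance. Eq.~(\ref{suff}) needs such a limit only on the boundary of $V$. Vacua of small $\Lambda$ may be linked to one another anywhere else.

\subsection{General Initial Conditions}

Taking $V=\{k\}$ in Eq.~(\ref{cut}), we have for every $k$
\be
\cN_k\leq\hN_k\leq\cN_k+\epsilon\,c_{\max}~,
\ee
where $c_{\max}\equiv\max_k\sum_ic_{ik}$. Also $\bar h_{\min}\cO\leq\hO_k\leq\cO$, with $\bar h_{\min}\equiv\min_k\bar h_k$. Inserting these bounds into Eq.~(\ref{exact}), we find
\be
\frac{Q}{\cO}\leq\rho_P\leq\frac{Q+\epsilon\,c_{\max}}{\bar h_{\min}\,\cO}~, \label{general}
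\ee
where
\be
Q\equiv\frac{\sum_kP_k\tau_k\,b_k}{\sum_kP_k\tau_k/w_k}~.
\ee

The initial conditions enter only through $Q$. This ratio compares the Boltzmann brain rate $b_k$ with the recurrence rate $e^{-S_k}$, each averaged with the weight $P_k\tau_k$. In the regime considered in Ref.~\cite{BZ}, $\epsilon$ is double-exponentially small, and $c_{\max}$, $\cO$, and $\bar h_{\min}$ are factors that can be ignored by comparison. To that accuracy, there is an arrow of time if and only if $Q<1$. Eq.~(\ref{general}) states the error of this criterion in any regime.

\section{Hartle-Hawking Initial Conditions}
\label{sec-HH}

\subsection{Hartle-Hawking Proposal}

As in Ref.~\cite{BZ}, we use the no-boundary proposal~\cite{HH} to assign initial probabilities of order $e^{S_k}$.\footnote{This is the conventional reading, whose tension with observation is discussed in Ref.~\cite{Page}. We do not address the different evaluation proposed in Ref.~\cite{Abdalla}.} We take $P_k=w_k$, so that
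\be
\pi_k=\tau_k~. \label{pitau}
\ee
The entropy has canceled. In Eq.~(\ref{exact}), each initial vacuum is weighted by its lifetime.

If instead $P_k=a_kw_k$, with prefactors $a_k$, then $\pi_k=a_k\tau_k$. The bounds on $\rho_{HH}$ below, and the error in Eq.~(\ref{equiv}), then change by at most a factor $a_{\max}/a_{\min}$.

\subsection{Toy Model}

Let $T_j\equiv\sum_k\tau_kh_{kj}$ be the expected time until a geodesic in $j$ terminates. By Eq.~(\ref{reverse}), $\langle r\rangle_{HH}=\sum_jw_jr_jT_j$. In the model of Sec.~\ref{sec-chain} we have $T_B=1/\kappa_B+\beta_{AB}T_A$, so
\be
\rho_{HH}=\frac{\cN_BT_B}{c_{AB}T_A}=\frac{b_B}{\kappa_B}+\frac{\cN_B}{\kappa_B\,c_{AB}T_A}~.
\ee
The first term is the single-vacuum result. The second is the cost of the admixture. In the approximation $T_A\approx\beta_{CA}/\kappa_C$, it reproduces the threshold on $\kappa_C$ found in Ref.~\cite{BZ}.

\subsection{Large Landscape}

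The same decomposition holds in general. Separating the term $k=*$ in Eq.~(\ref{exact}), we obtain
\be
\rho_{HH}=\frac{\rho_*+X}{1+Y}~, \label{HHexact}
\ee
where
\be
X\equiv\sum_{k\neq*}\frac{\tau_k\hN_k}{\tau_*\hO_*}~,\qquad
Y\equiv\sum_{k\neq*}\frac{\tau_k\hO_k}{\tau_*\hO_*}~.
\ee
Since $\hO_k\leq\cO$ and $\cN_k\leq\hN_k\leq\cN$,
\begin{align}
&0\leq Y\leq\gamma\equiv\delta/\bar h_*~,\label{gamma}\\
&\sum_{k\neq*}\frac{\tau_k\cN_k}{\tau_*\hO_*}\leq X\leq\frac{\delta\,\cN}{\hO_*}~.
\end{align}
For $\gamma\lesssim1$, there is an arrow of time if and only if both $\rho_*$ and $X$ are small.

A necessary condition holds for any $\gamma$. In Eq.~(\ref{exact}), the denominator is at most $N\tau_*\cO$, and the numerator is at least $\tau_B\cN_B$ for any vacuum $B$. Therefore
\be
\rho_{HH}\geq\frac{\tau_B\,\cN_B}{\tau_*\,N\cO}~. \label{HHlower}
\ee
The lifetime condition of Ref.~\cite{BZ} is thus necessary, up to the factor $N\cO$, however the vacua are arranged.

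\subsection{Black Hole Nucleation}

We now show that this condition is very hard to meet. We make three hypotheses.

\paragraph{Black holes nucleate in every de~Sitter vacuum.} The rate for mass $M$ is of order $e^{-2\pi M/H}=e^{-2M\sqrt{\pi S}}$, and a captured geodesic terminates~\cite{OUV}. We assume accordingly that
\be
\kappa_{0k}\geq e^{-\mu\sqrt{S_k}}\qquad\text{for all } k~. \label{H1}
\ee
The constant $\mu$ is set by the mass of the smallest semiclassical black hole. It is taken large enough to cover all vacua and to absorb prefactors.

\paragraph{Boltzmann states are abundant.} We consider a vacuum $B$ for which
\be
\ln\frac{\tau_B\,\cN_B}{N\cO}\geq\frac{S_B}{2}~. \label{H2}
\ee
This is a mild demand. A brain of mass $M_{BB}$ gives $\ln\cN_B\approx S_B-2M_{BB}\sqrt{\pi S_B}$. In our vacuum the two terms are of order $10^{122}$ and, for one kilogram, $10^{70}$. Eq.~(\ref{H2}) then holds if $\ln N$ and the entropies of the parents of ordinary observers are far below $S_B$.

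By Eqs.~(\ref{taubound}) and (\ref{H1}), $\ln\tau_*\leq\mu\sqrt{S_{\max}}$, where $S_{\max}$ is the largest de~Sitter entropy in the landscape. Eq.~(\ref{HHlower}) becomes
\be
\ln\rho_{HH}\geq\frac{S_B}{2}-\mu\sqrt{S_{\max}}~.
\ee
Thus $\rho_{HH}\leq1$ requires $S_{\max}\geq S_B^2/4\mu^2$. Equivalently, the smallest positive cosmological constant must satisfy
\be
\Lambda_{\min}\leq\frac{4\mu^2}{3\pi}\,\Lambda_B^2~. \label{square}
\ee
Our own vacuum already demands $\Lambda_{\min}\lesssim10^{-243}\mu^2$. A larger landscape offers smaller values of $\Lambda_{\min}$, but it also offers smaller values of $\Lambda_B$, and these enter quadratically. The third hypothesis makes this precise.

\paragraph{Vacuum energies have a flat distribution near zero.} We model small positive values of $\Lambda$ as two independent Poisson processes. The density is $\nu$ for vacua without Boltzmann brains and $\varphi\nu$ for vacua with them. We apply Eq.~(\ref{H2}) to the lowest vacuum $B$ of the second kind, and we suppose that $4\mu^2\Lambda_B<3\pi$.

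A vacuum that satisfies Eq.~(\ref{square}) then lies below $B$, so it is of the first kind. At fixed $\Lambda_B$, the probability that one exists is at most their expected number, $4\mu^2\nu\Lambda_B^2/3\pi$. The mean of $\Lambda_B^2$ is $2/(\varphi\nu)^2$. Hence
\be
{\rm Prob}\,(\rho_{HH}\leq1)\leq\frac{8\mu^2}{3\pi\,\varphi^2\nu}~. \label{nogo}
\ee
At fixed $\varphi$ and $\mu$, this is inversely proportional to the density of vacua. For illustration, $\nu=10^{500}$, $\varphi=10^{-200}$, and $\mu=10^{10}$ give a probability below $10^{-80}$.

\section{Dominant Eigenvector Initial Conditions}
\label{sec-eig}

\subsection{Rate Equation}

At late times, $f(t)\propto s\,e^{-qt}$, where $s$ is the dominant eigenvector~\cite{GSVW}:
\be
Ls=qs~,\qquad\text{or}\qquad s=qGs~. \label{eig}
\ee
All entries of $G$ are positive. By the Perron-Frobenius theorem, its largest eigenvalue $1/q$ is simple, with strictly positive left and right eigenvectors. Keeping one term in Eq.~(\ref{eig}) gives $s_j\geq q\tau_js_j$, so
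\be
q\leq1/\tau_*~. \label{qtau}
\ee
The global measures correspond to $P=s$, for which
\be
\langle r\rangle_s=\frac1q\sum_jr_js_j~. \label{counts}
\ee

\subsection{Toy Model}

In the model of Sec.~\ref{sec-chain}, rows $A$ and $B$ of Eq.~(\ref{eig}) give
\be
\frac{s_A}{s_C}=\frac{(\kappa_B-q)\kappa_{AC}}{\Delta(q)}~,\qquad
\frac{s_B}{s_C}=\frac{\kappa_{BA}\kappa_{AC}}{\Delta(q)}~,
\ee
where $\Delta(z)=(\kappa_A-z)(\kappa_B-z)-\kappa_{AB}\kappa_{BA}$. The same rows of $LG=1$ show that $G_{AC}/G_{CC}$ and $G_{BC}/G_{CC}$ are given by these expressions with $q$ replaced by zero.

Passing from the single vacuum $C$ to the full eigenvector therefore enhances $B$ by the factor $\Delta(0)/\Delta(q)$, and $A$ by a smaller factor. The enhancement is controlled by the determinant of the rate matrix with $C$ removed.

\subsection{Large Landscape}

This pattern holds in every finite, connected landscape with terminal decay, with or without detailed balance. Let $L'$ be $L$ with the row and column of $*$ deleted. In App.~\ref{app} we prove that for every vacuum $i$,
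\be
\frac{G_{i*}}{G_{**}}\leq\frac{s_i}{s_*}\leq K\,\frac{G_{i*}}{G_{**}}~,\qquad
K\equiv\frac{\det L'}{\det(L'-q)}~. \label{main}
\ee
We also prove that $\delta'\equiv q\,{\rm tr}\,L'^{-1}$ satisfies $\delta'\leq\delta$, and that
\be
K\leq\frac{1}{1-\delta'}\qquad\text{if }\delta'<1~. \label{Kbound}
\ee

The expected number of visits to $i$ is $e_{i*}=\kappa_iG_{i*}$, counting the initial one if $i=*$. So Eq.~(\ref{main}) says that $s_i/s_*$ equals $\kappa_*e_{i*}/(\kappa_ie_{**})$ up to a factor between $1$ and $K$. This supplies the error bound missing from the perturbative formulas of Refs.~\cite{BZ,KW}, provided that $e_{i*}$ is summed over all paths.

Multiply Eq.~(\ref{main}) by $r_i$, sum, and use Eq.~(\ref{counts}):
\be
\langle r\rangle_*\leq\frac{q\tau_*}{s_*}\,\langle r\rangle_s\leq K\langle r\rangle_*~. \label{allevents}
\ee
The prefactor does not depend on $r$. Hence the relative probability of \emph{any} two classes of events changes by at most a factor of $K$, however rare the events are. In particular,
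\be
\rho_*/K\leq\rho_s\leq K\rho_*~. \label{rhos}
\ee
For $\delta\leq1/2$, the admixture of other vacua changes $\rho$ by at most a factor of two. It can neither destroy nor create an arrow of time.

The factor $K$ cannot be improved. Consider a chain $*\leftrightarrow1\leftrightarrow\cdots\leftrightarrow n$. Then $L'$ is tridiagonal, and Cramer's rule gives
\be
\frac{s_n}{s_*}=\frac{\kappa_{n,n-1}\cdots\kappa_{21}\kappa_{1*}}{\det(L'-q)}=K\,\frac{G_{n*}}{G_{**}}~.
\ee
If only $*$ is a parent of ordinary observers and only $n$ has Boltzmann brains, then $\rho_s=K\rho_*$. Now take $\kappa_j=2\kappa_*$ for $j=1,\ldots,n$, and let the rates towards $*$ tend to zero. Then $q\to\kappa_*$ and $K\to2^n$. So a unique longest-lived vacuum does not by itself justify the single-vacuum approximation.

Comparable lifetimes can arise in two ways. The first is a group of vacua that mix rapidly but decay slowly~\cite{DeSimone}. Then $\delta$ need not be small. However, $\delta'$ counts only the time spent in a vacuum before reaching $*$, so Eq.~(\ref{Kbound}) remains useful.

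The second is a set of separate long-lived vacua, as in the chain above. Here a different bound applies. By Eq.~(\ref{eig}), we may take $x=s$ in Eq.~(\ref{dom}). Multiplying by $r_i$ and summing, we find
\be
\frac{s_j\langle r\rangle_j}{\langle r\rangle_s}\leq q\tau_j\leq\frac{\tau_j}{\tau_*}~. \label{share}
\ee
The left hand side is the share of the events that is due to starting in $j$. Fix $0<\eta<1$, and let $D$ be the set of vacua with $\tau_j\geq\eta\tau_*/N$. All other initial vacua together contribute at most a fraction $\eta$ of any class of events. Initial conditions supported on $D$ give a weighted mean of the $\rho_k$ with $k\in D$. Therefore, with no condition on the lifetimes,
\be
(1-\eta)\min_{k\in D}\rho_k\leq\rho_s\leq\frac{1}{1-\eta}\max_{k\in D}\rho_k~. \label{degenerate}
\ee

If detailed balance holds, we can combine Eq.~(\ref{rhos}) with Eqs.~(\ref{nec}) and (\ref{suff}):
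\be
\max_j\frac{h_{*j}\,\cN_j}{K\,\cO}\leq\rho_s\leq\frac{K\epsilon\,c(V)}{\beta_{\rm ch}\,\cO_a}~. \label{global}
\ee
Here $V$ is any set that contains $*$ and is free of Boltzmann brains, and the chain leads from $a$ to $*$. The upper bound shows that fast decay secures an arrow of time in the global measures if $*$ lies behind a sufficiently narrow bottleneck. The lower bound constrains the future of our own vacuum. If $\ln(K\cO)\ll10^{122}$, the probability that it ever evolves into $*$ must be below about $\exp(-10^{122})$.

\subsection{Comparison With Hartle-Hawking}

We again assume detailed balance. Let $E$ be any outcome that an ordinary observer might see, and let $p_{HH}(E)$, $p_s(E)$, and $p_*(E)$ be the fractions of ordinary observers who see it, for the three choices of initial conditions. We claim that
\be
|\,p_{HH}(E)-p_s(E)\,|\leq\gamma~, \label{equiv}
\ee
with $\gamma=\delta/\bar h_*$ as in Eq.~(\ref{gamma}).

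To see this, we may assume $\gamma<1$, which implies $\delta<1$. In the Hartle-Hawking state, a fraction $1/(1+Y)\geq1-\gamma$ of all ordinary observers is due to starting in $*$. Thus $p_{HH}(E)\geq(1-\gamma)p_*(E)$. By Eqs.~(\ref{Kbound}) and (\ref{allevents}),
\be
p_s(E)\geq(1-\delta)\,p_*(E)\geq(1-\gamma)\,p_*(E)~.
\ee
Applied to the complement of $E$, the same inequalities bound both probabilities from above by $(1-\gamma)p_*(E)+\gamma$. They lie in a common interval of length $\gamma$, which proves the claim.

For $\gamma\ll1$, only two possibilities remain. Either the Hartle-Hawking state fails to predict an arrow of time, or nearly all of its observers are ordinary and see what the global measure predicts. In the second case the global measure has an arrow of time too, by Eqs.~(\ref{HHexact}) and (\ref{rhos}). The vacuum of smallest $\Lambda$ has the largest initial probability, but it has a negligible effect on these predictions unless it is also the longest-lived.

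The condition $\gamma\ll1$ is weak in the viable case. It is met if the two largest values of $\ln\tau$ differ by well over $\ln(N/\bar h_*)$. By Eqs.~(\ref{HHlower}) and (\ref{H2}), viability already requires the largest value to exceed $S_B/2\gtrsim10^{122}$.

\appendix
\section{Proof of the eigenvector bound}
\label{app}

We interpolate between the Green's function and the eigenvector. All indices in this appendix exclude $*$. For $0\leq z\leq q$, define
\be
g(z)\equiv(L'-z)^{-1}~,\qquad y(z)\equiv g(z)\,u~,
\ee
where $u_i\equiv\kappa_{i*}$.

\subsection{Positivity}

We first show that $g(z)$ exists and obeys Eq.~(\ref{path}). Let $\psi$ be the positive left eigenvector of $L$ with eigenvalue $q$, and consider the matrix
\be
\tilde L_{ij}=\psi_i\,(L'-z)_{ij}\,\psi_j^{-1}~.
\ee
Its off-diagonal entries are nonpositive. By the eigenvalue equation for $\psi$, its columns sum to
\be
\sum_i\tilde L_{ij}=q-z+\frac{\psi_*\kappa_{*j}}{\psi_j}\geq0~.
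\ee
So $\tilde L$ is the rate matrix of an auxiliary landscape with these terminal rates and the same links as $L'$.

Every vacuum can reach $*$ in the original landscape. Hence every vacuum of the auxiliary landscape can reach one with $\kappa_{*j}>0$, where the terminal rate is positive even for $z=q$. It follows that $\tilde L^{-1}$ exists, is nonnegative with positive diagonal, and satisfies Eq.~(\ref{path}). These properties are preserved under conjugation by a positive diagonal matrix, so they hold for $g(z)$. In particular,
\be
g_{ij}\,y_j\leq g_{jj}\,y_i~,\qquad g_{ij}\,g_{ji}\leq g_{ii}\,g_{jj}~. \label{appineq}
\ee

\subsection{Interpolation}

The rows $i\neq*$ of the equations $\sum_kL_{ik}G_{k*}+L_{i*}G_{**}=0$ and $Ls=qs$ identify the endpoints:
\be
y_i(0)=\frac{G_{i*}}{G_{**}}>0~,\qquad y_i(q)=\frac{s_i}{s_*}~.
\ee
Since $dg/dz=g^2$, we have $dy/dz=gy$. With $F(z)\equiv{\rm tr}\,g(z)$, the first inequality in Eq.~(\ref{appineq}) gives
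\be
0\leq\frac{dy_i}{dz}\leq F(z)\,y_i~.
\ee
Moreover, $F(z)=-\frac{d}{dz}\ln|\det(L'-z)|$, and the determinant does not change sign on $[0,q]$. Integrating,
\be
1\leq\frac{y_i(q)}{y_i(0)}\leq\exp\int_0^qF(z)\,dz=K~.
\ee
This is Eq.~(\ref{main}) for $i\neq*$. The case $i=*$ follows from $K\geq1$.

\subsection{Estimate of the determinant}

The second inequality in Eq.~(\ref{appineq}) gives
\be
\frac{dF}{dz}=\sum_{i,j}g_{ij}\,g_{ji}\leq F^2~,
\ee
so $1/F(z)\geq1/F(0)-z$. If $\delta'=qF(0)<1$, then
\be
\ln K\leq\int_0^q\frac{F(0)\,dz}{1-zF(0)}=-\ln(1-\delta')~,
\ee
which is Eq.~(\ref{Kbound}). Finally, $g(0)$ is the Green's function with $*$ declared terminal, so $g_{jj}(0)\leq\tau_j$. Together with Eq.~(\ref{qtau}), this gives $\delta'\leq\delta$.

\begin{thebibliography}{99}

\bibitem{DKS} L.~Dyson, M.~Kleban, and L.~Susskind, ``Disturbing implications of a cosmological constant,'' arXiv:hep-th/0208013.

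\bibitem{BFY} R.~Bousso, B.~Freivogel, and I-S.~Yang, ``Properties of the scale factor measure,'' arXiv:0808.3770.

\bibitem{DeSimone} A.~De~Simone, A.~H.~Guth, A.~Linde, M.~Noorbala, M.~P.~Salem, and A.~Vilenkin, ``Boltzmann brains and the scale-factor cutoff measure of the multiverse,'' arXiv:0808.3778.

\bibitem{Bousso11} R.~Bousso, ``Vacuum structure and the arrow of time,'' arXiv:1112.3341.

\bibitem{BZ} R.~Bousso and C.~Zukowski, ``Multi-vacuum initial conditions and the arrow of time,'' arXiv:1211.7021.

\bibitem{SPV} D.~Schwartz-Perlov and A.~Vilenkin, ``Probabilities in the Bousso-Polchinski multiverse,'' arXiv:hep-th/0601162.

\bibitem{OSP} K.~D.~Olum and D.~Schwartz-Perlov, ``Anthropic prediction in a large toy landscape,'' arXiv:0705.2562.

\bibitem{KW} J.~Khoury and S.~S.~C.~Wong, ``Bayesian reasoning in eternal inflation: A solution to the measure problem,'' arXiv:2205.11524.

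\bibitem{OUV} K.~D.~Olum, P.~Upadhyay, and A.~Vilenkin, ``Black holes and up-tunneling suppress Boltzmann brains,'' arXiv:2105.00457.

\bibitem{GV} J.~Garriga and A.~Vilenkin, ``Watchers of the multiverse,'' arXiv:1210.7540.

\bibitem{Bousso06} R.~Bousso, ``Holographic probabilities in eternal inflation,'' arXiv:hep-th/0605263.

\bibitem{BY} R.~Bousso and I-S.~Yang, ``Global-local duality in eternal inflation,'' arXiv:0904.2386.

\bibitem{KS} J.~G.~Kemeny and J.~L.~Snell, \emph{Finite Markov Chains} (Van Nostrand, 1960).

\bibitem{DS} P.~G.~Doyle and J.~L.~Snell, \emph{Random Walks and Electric Networks} (Mathematical Association of America, 1984).

\bibitem{JS} C.~R.~Johnson and R.~L.~Smith, ``Path product matrices,'' Linear Multilinear Algebra {\bf 46}, 177 (1999).

\bibitem{DDGZ} F.~Denef, M.~R.~Douglas, B.~Greene, and C.~Zukowski, ``Computational complexity of the landscape II: Cosmological considerations,'' arXiv:1706.06430.

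\bibitem{Khoury} J.~Khoury, ``Accessibility measure for eternal inflation: Dynamical criticality and Higgs metastability,'' arXiv:1912.06706.

\bibitem{BEGK} A.~Bovier, M.~Eckhoff, V.~Gayrard, and M.~Klein, ``Metastability and low lying spectra in reversible Markov chains,'' arXiv:math/0007160.

\bibitem{BP} A.~D.~Barbour and P.~K.~Pollett, ``Total variation approximation for quasi-stationary distributions,'' J.\ Appl.\ Probab.\ {\bf 47}, 934 (2010).

\bibitem{LW} K.~Lee and E.~J.~Weinberg, ``Decay of the true vacuum in curved space-time,'' Phys.\ Rev.\ D {\bf 36}, 1088 (1987).

\bibitem{HH} J.~B.~Hartle and S.~W.~Hawking, ``Wave function of the Universe,'' Phys.\ Rev.\ D {\bf 28}, 2960 (1983).

\bibitem{Page} D.~N.~Page, ``Susskind's challenge to the Hartle-Hawking no-boundary proposal and possible resolutions,'' arXiv:hep-th/0610199.

\bibitem{Abdalla} A.~I.~Abdalla, S.~Antonini, R.~Bousso, L.~V.~Iliesiu, A.~Levine, and A.~Shahbazi-Moghaddam, ``Consistent evaluation of the no-boundary proposal,'' arXiv:2602.02682.

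\bibitem{GSVW} J.~Garriga, D.~Schwartz-Perlov, A.~Vilenkin, and S.~Winitzki, ``Probabilities in the inflationary multiverse,'' arXiv:hep-th/0509184.

\end{thebibliography}

\end{document}
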